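# FINITENESS OF CERTAIN ABELIAN VARIETIES OF BOUNDED CONDUCTOR

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Minkowski proved that every number field other than $\mathbb Q$ is ramified, and that the degree of a number field is bounded in terms of its discriminant. With Hermite's theorem, this leaves finitely many fields of each discriminant. For abelian varieties over $\mathbb Q$, the analogue of the first statement is the theorem of Fontaine [Fo] and Abrashkin [Ab], and the analogue of Hermite's theorem is due to Faltings [Fa]. What is missing is a bound for the dimension $g$ in terms of the conductor $N$. Mestre [Me] obtained $N>10^g$, assuming the Hasse–Weil conjecture.

Brumer and Kramer [BK1] showed unconditionally that no semistable abelian variety has good reduction outside a single prime $p\le7$. Calegari [Ca], Schoof [Sc], Verhoek [Ve], and Campagna and Goodman [CG] treated further small levels. These arguments apply Odlyzko's discriminant bounds to a division field $\mathbb Q(A[\ell])$, and so require the bad primes to be small. For arbitrary bad primes, Brumer and Kramer studied nilpotent 2-division fields [BK1, Prop. 4.3] and, more generally, varieties for which the constituents of $A[\ell]$ are prescribed [BK2], [BK3, §1].

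Here we bound $g$ for every $N$, without prescribing the constituents and without unproved hypotheses, provided that $A[\ell]$ does not involve a large classical group in its natural representation. A special case of Theorem 4.2 reads as follows.

*For all $N$ and $r$, there are only finitely many semistable abelian varieties $A/\mathbb Q$, of all dimensions together, whose conductor is at most $N$ and for which $\mathrm{Gal}(\mathbb Q(A[2])/\mathbb Q)$ has no composition factor of Lie type of rank greater than $r$.*

No restriction is placed on cyclic or alternating composition factors. If the group is solvable, then $g\le N^C$. If $A[2]$ is irreducible, we get an inequality of Mestre's shape, $g\le Cr\log N$. The constant $C$ is absolute. Semistability is needed only at 2, and one may use instead any prime $\ell\le17$ of good reduction. Corollary 4.3 is an application to curves with no hypothesis on Galois groups.

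This falls short of the full analogue of Minkowski's bound. In particular, it says nothing about the generic case, in which the image is $\mathrm{Sp}_{2g}(\mathbb F_2)$. It does reduce the problem for semistable varieties to one about mod 2 representations with classical image.

The method has two parts. If $N$ is small compared with $g$, an element of inertia at a bad prime fixes almost all of $A[\ell]$. Although the division field may have large root discriminant, group theory then provides subfields that are nearly unramified at the bad primes. Applying Odlyzko's bound to these subfields limits the size of the constituents (§3). The constituents unramified outside $\ell$ might still occur with large multiplicity. We exclude this by showing that boundedly many elements of inertia suffice to move the whole Tate module (§4).

The group theory follows ideas of Hall, Liebeck and Seitz [HLS] and of Guralnick and Saxl [GS], and depends on the classification of finite simple groups. The second part is in the spirit of the bounds on one-dimensional constituents in [BK2], with a different proof. For solvable mod $\ell$ representations of fixed dimension and bounded conductor, finiteness is due to Moon and Taguchi [MT].

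We use the following notation. Fix a prime $\ell$ and put $\mathbb F=\bar{\mathbb F}_\ell$. A *module* is a finite-dimensional $\mathbb F$-vector space $V$ on which $G_{\mathbb Q}$ acts through a finite quotient, and $\mathbb Q(V)$ is the field it cuts out. Vector spaces over $\mathbb F_\ell$, such as $A[\ell]$, are regarded as modules by extension of scalars; their *constituents* are the composition factors over $\mathbb F$. Put
$$\nu_V(x)=\dim\,(x-1)V .$$
This function is subadditive and invariant under conjugation and inversion. Hence, with $[x,y]=x^{-1}y^{-1}xy$,
$$\nu_V([x,y])\le 2\nu_V(x).\tag{1.1}$$
For a number field $K$, let $d'_K$ be the prime-to-$\ell$ part of $|d_K|$. The letter $C$ denotes a positive absolute constant which may change from line to line.

## 2. Conductors and discriminants

Let $V$ be a module and $G=\mathrm{Gal}(\mathbb Q(V)/\mathbb Q)$. For $p\ne\ell$, let $G_0\supset G_1\supset\cdots$ be the lower ramification groups at a prime over $p$. As in [Se2, §1], put
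$$n_p(V)=\sum_{i\ge0}\frac{|G_i|}{|G_0|}\operatorname{codim}V^{G_i},\qquad N(V)=\prod_{p\ne\ell}p^{n_p(V)}.$$
The same value is obtained from any larger Galois extension. If $x$ lies in an inertia group over $p$, then
$$\nu_V(x)\le n_p(V)\le2\log N(V).\tag{2.1}$$

The codimension of the invariants of a subgroup is superadditive in exact sequences. Moreover, for an abelian variety $A$ of conductor $N$, the wild part of $N$ at $p\neq\ell$ is that of $A[\ell]$, and the tame part is at least that of $A[\ell]$. Summing over the constituents $V$ of $A[\ell]$, with multiplicity, we therefore have
$$\sum_V\log N(V)\le\log N(A[\ell])\le\log N.\tag{2.2}$$

**Definition.** The prime $\ell$ is *admissible* for $A$ if $\ell\le17$ and $A$ has good reduction at $\ell$, or if $\ell=2$ and $A$ is semistable at 2. A module $V$ is *moderate* if the $\ell$-part of the root discriminant of $\mathbb Q(V)$ is less than $20.3$.

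Subquotients of moderate modules are moderate.

**Lemma 2.3.** *If $\ell$ is admissible for $A$, then $A[\ell]$ is moderate.*

**Proof.** Normalize valuations by $v(\ell)=1$. Fontaine's theorem [Fo] says that the points of a finite flat commutative group scheme killed by $\ell$, over the integers of an $\ell$-adic field, generate an extension whose different has valuation less than $1+\frac1{\ell-1}$. Since $17^{17/16}<20.3$, this settles the case of good reduction.

Suppose that $\ell=2$ and $A$ is semistable at 2. Let $\mathcal A$ be the Néron model over $\mathbb Z_2[\sqrt2]$, and let $t$ and $a$ be the toric and abelian dimensions of its special fiber. The geometric component group $\Phi$ is the cokernel of the monodromy pairing, which has been doubled by the base change [Gr, §§10–11]. Hence $|\Phi[2]|=2^t$. The quasi-finite flat separated group scheme $\mathcal A[2]$ thus has special fiber of order $2^{t+2a}\cdot2^t=2^{2\dim A}$, so it is finite. The different of $\mathbb Q_2(\sqrt2)$ has valuation $3/2$, and Fontaine's theorem gives the bound $2^{3/2+2}<20.3$. ∎

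Odlyzko's unconditional estimates [Od] imply that $\log|d_K|\ge[K:\mathbb Q]\log22-C$ for all number fields $K$. Since $\log(22/20.3)>1/13$, there is an absolute positive integer $c$, fixed from now on, such that
$$[K:\mathbb Q]\le c+13\log d'_K\qquad\text{whenever $K\subset\mathbb Q(V)$ and $V$ is moderate.}\tag{2.4}$$
In particular, a moderate module unramified outside $\ell$ has $[\mathbb Q(V):\mathbb Q]\le c$.

To apply (2.4), we compare the action on $V$ with an action on a set. If $G$ acts on a finite set $\Omega$, let $\mu_\Omega(x)$ be the number of points moved by $x$.

**Lemma 2.5.** *Let $G=\mathrm{Gal}(\mathbb Q(V)/\mathbb Q)$ act transitively on $\Omega$, and let $K$ be the fixed field of a point stabilizer. Suppose that $\mu_\Omega(x)\le\lambda\nu_V(x)$ for all $x\in G$. Then $\log d'_K\le\lambda\log N(V)$. If $V$ is moderate, then*
$$|\Omega|\le c+13\lambda\log N(V).$$

**Proof.** For a subgroup $H$ of $G$, the orbit-counting formula gives
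$$|\Omega|-|H\backslash\Omega|=\frac1{|H|}\sum_{x\in H}\mu_\Omega(x)\le\lambda\operatorname{codim}V^H.$$
The absolute discriminant of $K$ is the Artin conductor of the complex permutation representation on $\Omega$ [Se1, Ch. VI]. Taking $H=G_i$ and summing over $i$, we find $\operatorname{ord}_p d_K\le\lambda n_p(V)$ for $p\ne\ell$. The last assertion follows from (2.4). ∎

## 3. Bounding the constituents

Every irreducible module $V$ is induced from a primitive representation $W$ of $G_K$, for some number field $K\subset\mathbb Q(V)$. Recall that a *component* of a finite group is a quasisimple subnormal subgroup.

**Definition.** We call $V$ *classical of degree $n$* if, for some such $K$ and $W$, the image of $G_K$ in $\mathrm{GL}(W)$ has a component $\mathrm{SL}_n(q)$, $\mathrm{SU}_n(q)$, $\mathrm{Sp}_n(q)$ or $\Omega_n^\epsilon(q)$, with $q$ a power of $\ell$, on which $W$ is a direct sum of copies of the natural module, up to a twist by an automorphism.

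The goal of this section is the following estimate.

**Proposition 3.1.** *Let $V$ be an irreducible moderate module with $N(V)>1$. Put $G=\mathrm{Gal}(\mathbb Q(V)/\mathbb Q)$ and $h=\log N(V)$, and let $r,n\ge1$.*

(a) *If $G$ has no composition factor of Lie type of rank greater than $r$, then $\dim V\le Crh$.*

(b) *If $V$ is not classical of any degree greater than $n$, then $\dim V\le C(n+h)h$.*

Rank means the rank of the ambient algebraic group. We need four facts about a finite non-abelian simple group $T$.

(G1) $T$ is generated by two elements [AG], and each element of $T$ is a commutator [LOST].

(G2) If $S\subset T$ is stable under conjugation and $|S|>1$, then $S^k=T$ for some $k\le C\log|T|/\log|S|$ [LS, Thm. 1.1].

(G3) If $T$ is of Lie type of rank $\rho$ and $M$ is a proper subgroup, then $\log|T|\le C\rho\log[T:M]$ [KL, §§5.1–5.3].

(G4) If $T$ is of Lie type of sufficiently large rank $\rho$, then $T$ is classical of degree at least $\rho$. Every non-trivial irreducible projective representation of $T$ over an algebraically closed field then has dimension at least $\rho^2/4$, except for the twists of the natural module in the defining characteristic [KL, Thm. 5.3.9, Prop. 5.4.11].

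**Lemma 3.2.** *Let $\Gamma$ be a finite primitive irreducible subgroup of $\mathrm{GL}(W)$, where $W$ has dimension $w$ over $\mathbb F$. Suppose that $x\in\Gamma$ satisfies $0<\nu_W(x)<w/8$. Then $x$ normalizes every component of $\Gamma$ and acts non-trivially on at least one. If $x$ acts non-trivially on the component $Q$, and $T=Q/Z(Q)$, then*
$$w\le C\,\nu_W(x)\,\frac{\log|T|}{\log[T:C_T(x)]}.\tag{3.3}$$

**Proof.** Write $\nu=\nu_W$. By primitivity and Clifford's theorem, $W$ is isotypic for each normal subgroup of $\Gamma$. In particular, abelian normal subgroups consist of scalars. The hypothesis shows that $x$ is not a scalar.

Let $F$ be the Fitting subgroup of $\Gamma$. Its center consists of scalars. Its nilpotency class is at most 2, since otherwise the next to last non-trivial term of its lower central series would be abelian, normal in $\Gamma$, and not central. A non-scalar $z\in F$ is therefore conjugate to $\zeta z$ for some scalar $\zeta\ne1$. It follows that $\nu(z)\ge w/2$ for every $z\ne1$ in $F$. By (1.1), $x$ centralizes $F$.

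Let $E$ be the product of the components. The centralizer of $FE$ in $\Gamma$ is $Z(F)$ [As, §31], so $x$ does not centralize $E$. As $W$ is isotypic for the central product $E$, its restriction to a component $Q$ is a sum of copies of one non-trivial irreducible representation. Thus $W^Q=0$. Since $Q$ is perfect, elements $u_1,\dots,u_k$ whose images generate $T=Q/Z(Q)$ also generate $Q$, and so
$$w\le\nu(u_1)+\dots+\nu(u_k).\tag{3.4}$$

Suppose that $x$ does not normalize $Q$. Then $x^{-1}Qx$ commutes with $Q$, whence $[[x,y],y']=[y,y']$ for all $y,y'\in Q$. By (1.1), every commutator $u$ in $Q$ has $\nu(u)\le4\nu(x)$. Now (G1) and (3.4) give $w\le8\nu(x)$, a contradiction. This proves the first assertion.

If $x$ acts non-trivially on $Q$, then it acts non-trivially on $T$, because $Q$ is perfect. The elements $[x,y]$, for $y\in Q$, have exactly $[T:C_T(x)]$ distinct images in $T$. Let $S$ be the set of all conjugates of these images. Each element of $S$ has a lift $u\in Q$ with $\nu(u)\le2\nu(x)$. Write two generators of $T$ as products of elements of $S$ by means of (G2). Then (3.4) yields (3.3). ∎

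**Proof of Proposition 3.1.** Since $h\ge\log2$, any absolute constant is at most $Ch$. Write $V=\mathrm{Ind}_H^GW$ with $W$ primitive. Let $K$ be the fixed field of $H$, let $\Gamma$ be the image of $H$ in $\mathrm{GL}(W)$, and put $m=[K:\mathbb Q]$ and $w=\dim W$. Then $V$ is the direct sum of $m$ translates of $W$, which we call blocks.

*Step 1: the number of blocks.* If $y\in G$ permutes $k\ge2$ blocks cyclically, its fixed space in their sum has codimension at least $(k-1)w\ge kw/2$. So $y$ moves at most $2\nu_V(y)/w$ blocks. Lemma 2.5 gives
$$\log d'_K\le2h/w,\qquad m\le c+26h/w.\tag{3.5}$$
We may assume that $\dim V=mw>52h$. Then (3.5) implies $m\le2c$, so it suffices to bound $w$.

*Step 2: an element of inertia.* Suppose that $K(W)/K$ is unramified at all finite primes not over $\ell$, and put $M=[K(W):\mathbb Q]$. By (3.5),
$$\log d'_{K(W)}=\frac Mm\log d'_K\le\frac{2hM}{mw}<\frac M{26}.$$
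Hence $M\le2c$ by (2.4), and $\dim V\le M$ is bounded.

Otherwise some element of $H$, lying in an inertia group over a prime $p\ne\ell$, has non-trivial image $x$ in $\Gamma$. By (2.1), $0<\nu_W(x)\le2h$. We may assume that $w>16h$. Lemma 3.2 then provides a component $Q$ of $\Gamma$, with simple quotient $T$, such that
$$w\le Ch\,\frac{\log|T|}{\log[T:C_T(x)]}.\tag{3.6}$$
If $|T|$ is below any chosen absolute bound, we are done. We may therefore assume that $|T|>(2c)!$, and that $T$ is of Lie type or is alternating of degree at least $\max(55,2c)$.

*Step 3: $T$ is of Lie type, of rank $\rho$.* By (3.6) and (G3), $w\le C\rho h$. The normal core of $H$ has index at most $(2c)!$ in $G$. Since $T$ is a composition factor of $H$ and $|T|>(2c)!$, it is a composition factor of this core, hence of $G$. In case (a), therefore, $\rho\le r$ and we are done.

In case (b), we may assume that $\rho$ is large enough for (G4). If $Q$ acts on $W$ through a twist of its natural module, then $\rho\le n$. If not, then $\rho^2/4\le w\le C\rho h$, so $\rho\le Ch$. Either way $w\le C(n+h)h$.

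*Step 4: $T$ is alternating, of degree $k\ge\max(55,2c)$.* Let $Q_1,\dots,Q_j$ be the conjugates of $Q$ in $\Gamma$. Each $Q_i/Z(Q_i)$ has exactly $k$ subgroups of index $k$. Let $\Omega_0$ be the disjoint union of these $j$ sets of subgroups. Then $\Gamma$ acts transitively on $\Omega_0$ by conjugation. We claim that
$$\frac{\mu_{\Omega_0}(y)}{jk}\le C\,\frac{\nu_W(y)}w\qquad\text{for all }y\in\Gamma.\tag{3.7}$$
This is clear unless $0<\nu_W(y)<w/8$. In that case, $y$ normalizes each $Q_i$ by Lemma 3.2. Suppose that it moves $s\ge2$ of the $k$ points belonging to $Q_i$.

If this permutation has $a_e$ cycles of length $e$, its centralizer in $S_k$ has order
$$(k-s)!\prod_{e\ge2}e^{a_e}a_e!\le(k-s)!\,s^{s/2}.$$
Its conjugacy class in $S_k$ thus has at least $(\sqrt k/\mathrm e)^s\ge k^{s/4}$ elements, where $\mathrm e=2.718\ldots$. Its centralizer in $A_k$ has index at least $\frac12k^{s/4}\ge k^{s/8}$. Since $\log|A_k|\le k\log k$, inequality (3.3) gives $s/k\le C\nu_W(y)/w$. Averaging over $i$ proves (3.7).

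Now let $\Omega=G\times_H\Omega_0$. This is a transitive $G$-set with $jk$ points over each block. For $y\in G$, apply (3.7) to the blocks fixed by $y$ and the estimate of Step 1 to the others. We obtain
$$\mu_\Omega(y)\le C\,\frac{jk}w\,\nu_V(y).$$
Lemma 2.5 gives $mjk\le c+Cjkh/w$. Since $mjk\ge2c$, it follows that $\dim V=mw\le Ch$. ∎

## 4. Finiteness results

By (2.2), Proposition 3.1 controls the constituents of $A[\ell]$ that ramify outside $\ell$, together with their multiplicities. The next result accounts for the remaining constituents.

**Proposition 4.1.** *Let $A/\mathbb Q$ have dimension $g\ge1$ and conductor $N$, and let $\ell$ be admissible for $A$. Let $L$ be the field cut out by the semisimplification of $A[\ell]$, and put $D=[L:\mathbb Q]$. Then*
$$g\le CD^2(\log N)^2.$$

**Proof.** We have $N>1$ by [Fo]. Let $\mathbb T=\mathbb T_\ell(A)$, let $\Delta$ be the image of $G_{\mathbb Q}$ in $\mathrm{Aut}(\mathbb T)$, and let $R\subset\mathrm{End}(\mathbb T)$ be the $\mathbb Z_\ell$-span of $\Delta$. Let $X\subset\Delta$ be the union of all inertia groups over primes other than $\ell$. Since $X$ is stable under conjugation,
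$$J=\sum_{x\in X}(x-1)R$$
is a two-sided ideal. Each operator $x-1$, for $x\in X$, has rank at most $2\log N$ on $\mathbb T$. We shall show that $J\mathbb T$ has rank $2g$ and that few terms are needed in the sum.

*Step 1: $J\mathbb T$ has finite index in $\mathbb T$.* Otherwise $V_\ell(A)=\mathbb T\otimes\mathbb Q$ has a non-zero quotient unramified outside $\ell$. By Faltings' semisimplicity theorem, some simple factor $B$ of $A$ has a non-zero subrepresentation of $V_\ell(B)$ with this property. Let $Z$ be the center of $\mathrm{End}_{\mathbb Q}(B)\otimes\mathbb Q$. By Faltings' isogeny theorem, the isotypic parts of $V_\ell(B)$ are its $\lambda$-parts, for the primes $\lambda\mid\ell$ of the field $Z$. One of them is therefore unramified outside $\ell$.

For $p\ne\ell$, the inertia invariants in $V_\ell(B)$ form the rational Tate module of the special fiber of the Néron model at $p$ [Gr]. Elements of $Z$ have rational characteristic polynomials on the Tate modules of its toric and abelian parts. Hence the space of invariants is free over $Z\otimes\mathbb Q_\ell$, as is $V_\ell(B)$. The two spaces agree at one $\lambda$, so they are equal. Thus $B$ has good reduction outside $\ell$. By admissibility, either $B$ has good reduction everywhere, contrary to [Fo], or $B$ is semistable with good reduction outside 2, contrary to [BK1, Thm. 4.2].

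*Step 2: with $J'=J+\ell R$, the image of $\Delta$ in $(R/J')^\times$ has order at most $c$.* Under left multiplication, $R\otimes\mathbb Q$ is a subrepresentation, hence a direct summand, of $V_\ell(A^{2g})$. So $R$ is a direct summand of a Galois-stable lattice in that space. Such a lattice is the Tate module of a variety $A'$ isogenous to $A^{2g}$. Thus $R/J'$ is a subquotient of $A'[\ell]$, and is moderate by Lemma 2.3. It is unramified outside $\ell$, so (2.4) applies.

*Step 3: $\Delta$ is topologically generated by $d\le CD\log N$ elements.* The image of $G_L$ in $\Delta$ is a pro-$\ell$ group. In particular $\boldsymbol\mu_\ell\subset L$, by the Weil pairing. Let $S$ be the set of places of $L$ over $\ell N\infty$. By Kummer theory, this pro-$\ell$ group needs at most $|S|+\log_2h_L$ generators, where $h_L$ is the class number.

Clearly $|S|\le CD\log N$. Every ideal class contains an integral ideal of norm at most $|d_L|^{1/2}$, so
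$$h_L\le|d_L|\,\zeta_L(2)\le|d_L|\,\zeta(2)^D.$$
Apply Lemma 2.5 to the semisimplification of $A[\ell]$ and the regular action of $\mathrm{Gal}(L/\mathbb Q)$, with $\lambda=D$. Together with (2.2) and Lemma 2.3, it gives $|d_L|\le(20.3N)^D$. At most $\log_2D$ further generators are needed for $\mathrm{Gal}(L/\mathbb Q)$, and the claim follows.

*Step 4: generators for $J$.* Let $\Delta_0$ be the kernel of $\Delta\to(R/J')^\times$. It has index at most $c$, so it has a set of at most $cd$ topological generators $\gamma_i$. The right ideal
$$\mathfrak a=\ell R+\sum_i(\gamma_i-1)R$$
lies in $J'$ and contains $\gamma-1$ for all $\gamma\in\Delta_0$. Hence $\dim_{\mathbb F_\ell}R/\mathfrak a\le c$, and $J'$ is generated as a right ideal by at most $cd+c+1$ elements.

Let $\mathfrak r$ be the Jacobson radical of $R$. A normal pro-$\ell$ subgroup of $\Delta$ acts trivially on simple $R$-modules, so $R/\mathfrak r$ is a quotient of $\mathbb F_\ell[\mathrm{Gal}(L/\mathbb Q)]$. Therefore
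$$\dim_{\mathbb F_\ell}J'/J'\mathfrak r\le k:=(cd+c+1)D.$$
On the other hand, $J'$ is generated as a right ideal by $\ell$ and the elements $x-1$ with $x\in X$. By Nakayama's lemma, we can choose $x_1,\dots,x_k\in X$ such that
$$J'=\ell R+J_0,\qquad J_0=\sum_{i=1}^k(x_i-1)R.$$
Since $\dim_{\mathbb F_\ell}R/J'\le c$, the $\mathbb Z_\ell$-module $R/J_0$ is generated by $c$ elements. The same then holds for its submodule $J/J_0$. By Nakayama's lemma again, generators of $J/J_0$ may be chosen among the elements $(x-1)y$, with $x\in X$ and $y\in R$. Thus $J$ is a sum of at most $k+c$ right ideals $(x_i-1)R$.

It follows that $J\mathbb T=\sum_i(x_i-1)\mathbb T$. By Steps 1 and 3,
$$2g\le2(k+c)\log N\le CD^2(\log N)^2.\qquad∎$$

**Theorem 4.2.** *There is an absolute constant $C$ with the following property. Let $A/\mathbb Q$ be an abelian variety of dimension $g\ge1$ and conductor $N$. Suppose that $\ell\le17$ is a prime of good reduction, or that $\ell=2$ and $A$ is semistable at 2. Put $G=\mathrm{Gal}(\mathbb Q(A[\ell])/\mathbb Q)$, and let $r,n\ge1$.*

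(a) *If $A[\ell]$ has no classical constituent of degree greater than $n$, then*
$$\log g\le C(n+\log N)^2(\log N)^2.$$

(b) *If $G$ has no composition factor of Lie type of rank greater than $r$, then $\log g\le Cr^2(\log N)^2$. If, in addition, $A[\ell]$ is irreducible over $\mathbb F_\ell$ or has no constituent unramified outside $\ell$, then*
$$g\le Cr\log N.$$

(c) *If $G$ is solvable, then $g\le N^C$.*

*For fixed $N$, $n$ and $r$, only finitely many isomorphism classes of abelian varieties satisfy any one of these hypotheses.*

**Proof.** Let $s'$ be the total dimension, counted with multiplicity, of the constituents of $A[\ell]$ that ramify at some prime other than $\ell$. By Lemma 2.3, Proposition 3.1 and (2.2),
$$s'\le C(n+\log N)\log N\ \text{ in case (a)},\qquad s'\le Cr\log N\ \text{ in case (b)}.$$
The second bound holds with $r=1$ in case (c).

The direct sum of the other constituents is moderate and unramified outside $\ell$. By (2.4), it factors through a group of order at most $c$. The distinct constituents of this kind therefore have total dimension at most $c$. Under the additional hypothesis in (b), it follows that $2g=s'$ or $2g\le c$, which proves the linear bound.

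In general, the group $\mathrm{Gal}(L/\mathbb Q)$ of Proposition 4.1 acts faithfully on the direct sum of the distinct composition factors of $A[\ell]$ over $\mathbb F_\ell$. This sum is multiplicity-free over $\mathbb F$, so its dimension $s$ is at most $s'+c$. Hence $D\le\ell^{s^2}$, and Proposition 4.1 gives (a) and the rest of (b). A solvable completely reducible subgroup of $\mathrm{GL}_s(\mathbb F_\ell)$ has order at most $\ell^{9s/4}$, by the theorem of Pálfy and Wolf [Pa, Wo]. In case (c) we thus have $D\le N^C$, and Proposition 4.1 gives $g\le N^C$.

Finally, there are only finitely many abelian varieties over $\mathbb Q$ of bounded dimension with good reduction outside $N$ [Fa, Za]. ∎

For some curves, the hypothesis in (a) can be checked geometrically.

**Corollary 4.3.** *Let $X_k\to X_{k-1}\to\dots\to X_0$ be a sequence, of any length, of double covers of smooth projective geometrically connected curves over $\mathbb Q$. Suppose that the Jacobian of $X_k$ has conductor $N$ and is semistable at 2. Then the genus of $X_k$ is bounded in terms of $N$ and the genus $g_0$ of $X_0$.*

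**Proof.** Let $\pi:Y\to X$ be one of the covers. The Jacobian of $Y$ is an isogeny factor of that of $X_k$, so it is semistable at 2 and its conductor divides $N$. Let $\Omega$ be the set of geometric branch points of $\pi$, and let $j$ be the inclusion of its complement in $X$. The exact sequence $0\to\mathbb F_2\to\pi_*\mathbb F_2\to j_!\mathbb F_2\to0$ gives, in geometric étale cohomology,
$$H^1(X,\mathbb F_2)\to H^1(Y,\mathbb F_2)\to H^1(X,j_!\mathbb F_2)\xrightarrow{\ \partial\ }H^2(X,\mathbb F_2).$$
If $\Omega$ is empty, the third term is $H^1(X,\mathbb F_2)$. Otherwise it is an extension of $H^1(X,\mathbb F_2)$ by $\mathbb F_2^\Omega/\mathbb F_2$. So each constituent of $V=H^1(Y,\mathbb F_2)\simeq\mathrm{Jac}(Y)[2]$ occurs in $H^1(X,\mathbb F_2)$ or in the permutation module of a Galois orbit in $\Omega$.

The integer $|\Omega|$ is even; suppose that it is at least 6. The map $\partial$ takes the same value on all basis vectors of $\mathbb F_2^\Omega$, because that value depends only on the local form of $\pi$ at a branch point. Hence the module $M$ of vectors of even weight modulo constants is a subquotient of $V$.

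The symmetric group of $\Omega$ acts faithfully on $M$, and $\nu_M(x)\ge\frac12\mu_\Omega(x)-2$. It follows that $\mathrm{Gal}(\mathbb Q(V)/\mathbb Q)$ acts on $\Omega$, with $\mu_\Omega(x)\le6\nu_V(x)$ for all $x$. By Lemma 2.5, every orbit has at most $c+78\log N$ elements.

By induction along the tower, each constituent of $\mathrm{Jac}(X_k)[2]$ has dimension at most $n=\max(2g_0,\,4,\,c+78\log N)$. A classical constituent has dimension at least its degree, so Theorem 4.2(a) applies. ∎

To obtain finiteness for all semistable abelian varieties of a given conductor, it would now suffice to bound the degree of a moderate classical module $V$ in characteristic 2 in terms of $N(V)$. We have not proved such a bound. The argument for alternating groups does not carry over: a transvection in $\mathrm{Sp}_{2g}(\mathbb F_2)$ has $\nu_V=1$, yet it moves half of the vectors in $\mathbb F_2^{2g}$.
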